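# Types for SL₂ over every local field, and the failure of unicity for SL_N

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F$ be a nonarchimedean local field of any characteristic, with integers $\mathfrak o$, maximal ideal $\mathfrak p=\varpi\mathfrak o$, and residue field $\mathbb F_q$ of characteristic $p$. Put $e=v_F(2)\in\{0,1,\dots,\infty\}$. Write $G=\mathrm{GL}_N(F)$, $S=\mathrm{SL}_N(F)$, and $\bar H=H\cap S$ for $H\subset G$.

Let $\sigma$ be an irreducible supercuspidal representation of $S$, occurring in an irreducible representation $\pi$ of $G$. A *type* for $\sigma$ is an irreducible representation $\rho$ of a compact open subgroup $\mathcal K\subset S$ such that $\sigma$ is the only irreducible representation containing $\rho$. An *archetype* is an $S$-conjugacy class of types with $\mathcal K$ maximal compact.

Call $(\mathcal K,\rho)$ *standard* if there is a Bushnell–Kutzko maximal simple type $(J,\lambda)$ of $G$ with $\bar J\subset\mathcal K$ and $\mathrm{Hom}_{\bar J}(\lambda,\rho)\ne0$. Every type induced from a Bushnell–Kutzko type of $S$ is standard. Unicity of types comprises two assertions:

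* **(U)** Every archetype of $\sigma$ is standard.
* **(C)** There are exactly $N/t$ archetypes, where $t$ is the number of unramified self-twists of $\pi$.

Assertion (C) is the count in Conjecture 1.2 of the source paper [L1]. The word "unramified" is omitted there, but either reading predicts at most $N$ archetypes.

### Previous results

Henniart [H] and Paškūnas [P] proved unicity for supercuspidals of $\mathrm{GL}_2$ and $\mathrm{GL}_N$. The source [L1] proves (U) and (C) for $N=2$ and $p$ odd. The best result I know for $\mathrm{SL}_N$ is Latham's later theorem [L2]: (U) and (C) hold for essentially tame supercuspidals, hence for all supercuspidals when $p\nmid N$.

For general groups, Latham [L3] treated depth zero. Latham and Nevins [LN] treated many tame supercuspidals, and showed that extra fixed points in the building can give extra standard types. These results leave the wildly ramified case open, even for $\mathrm{SL}_2$. (The literature is cited from memory.)

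### New results

We solve the problem for $\mathrm{SL}_2$ over every $F$, and disprove both (U) and (C) over every $F$.

For $N=2$, let $\varphi$ be the Langlands parameter of $\pi$, and write $\varphi^\vee\otimes\varphi=1\oplus A$. The image $\Gamma\subset \mathrm{SO}_3$ of $A$ is finite. Let $\Gamma_0$ be the image of inertia. Let $s$ be the smallest slope (upper ramification break) of $A$, and put $r=\lceil (s-1)/2\rceil$.

**Theorem A.** *Let $N=2$, and choose $\pi$ of least depth among its twists.*

1. *Every type for $\sigma$ on a maximal compact subgroup compactly induces to $\sigma$.*
2. *If $\pi$ has integral depth, then $\sigma$ has exactly one archetype, and it is standard.*
3. *Suppose $\pi$ has depth $n/2$ with $n$ odd. Each maximal compact subgroup carries exactly $1+q+\dots+q^R$ types for $\sigma$, so the number of archetypes is*
$$2(1+q+\dots+q^R).$$
*Here $R=r+1$ if $p=2$ and one of the following holds, and $R=r$ otherwise:*
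   * *(a) $A$ is irreducible and $3\mid n$;*
   * *(b) $A$ is irreducible, $q=2$ and $n=6e-1$;*
   * *(c) $3s<n$, $|\Gamma|=8$ and $|\Gamma_0|=4$.*
4. *In case 3, exactly $2(1+q+\dots+q^{R_0})$ archetypes are standard, where*
$$R_0=\min\{r,\lfloor (n+3)/8\rfloor\}.$$

For $p$ odd we have $s=0$, and we recover the main theorem of [L1]. For $p=2$ the answer is different. For example, the tetrahedral supercuspidal of $\mathrm{SL}_2(\mathbb Q_2)$ has six archetypes, of which only two are standard. In characteristic $2$ the number of nonstandard archetypes is unbounded (§6).

**Theorem B.**

1. *For every $F$ and every power $N>1$ of $p$, some supercuspidal of $\mathrm{SL}_N(F)$ has both a standard and a nonstandard type on every maximal compact subgroup. Thus (U) and (C) both fail.*
2. *If $\operatorname{char}F=0$ and $q\mid N$, some supercuspidal of $\mathrm{SL}_N(F)$ has more than $N$ archetypes.*

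Together with [L2], this gives two sharp statements.

**Corollary.** *For $N$ prime, (U) holds for all supercuspidals of $\mathrm{SL}_N(F)$ if and only if $N\neq p$. For any $N$, (C) holds for all supercuspidals of $\mathrm{SL}_N(\mathbb Q_p)$ if and only if $p\nmid N$.*

I do not classify the wild archetypes for $N>2$.

The method of perturbing a type by characters trivial on a lattice stabilizer comes from [H, P], and the use of fixed vertices from [LN]. The new point is that in the wild case all the relevant perturbations can be character twists, which $S$ cannot detect. This was suggested by Bushnell and Henniart's study of twisting in [BH2].

## 2. Preliminaries

Write $\pi\chi=\pi\otimes(\chi\circ\det)$, and let $[\pi]$ be the class of $\pi$ modulo unramified twists. The class $[\pi\chi]$ depends only on $\chi|_{\mathfrak o^\times}$. We write $\mathrm{ind}$ for compact induction and $\mathrm{sw}$ for the Swan conductor. The *level* $\mathrm{sw}\,\chi$ of a character is the least $k\geq0$ such that $\chi$ is trivial on $U_F^{k+1}=1+\mathfrak p^{k+1}$. Fix a character $\psi$ of $F$ trivial on $\mathfrak p$ but not on $\mathfrak o$.

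For a lattice $L$, put $K_L=\mathrm{Aut}_{\mathfrak o}(L)$. The maximal compact subgroups of $S$ are the $\bar K_L$. They are self-normalizing in $S$ and form $N$ conjugacy classes. By Frobenius reciprocity, if $\mathrm{ind}_{\mathcal K}^S\rho\cong\sigma$, then $\rho$ is a type and occurs exactly once in $\sigma$.

We use the following known results.

**(F1) Restriction** [BK2, §1; T]. An irreducible representation $\pi$ of $G$ restricts to a finite multiplicity-free sum of irreducibles of $S$. Its length is the order of $X(\pi)=\{\chi:\pi\chi\cong\pi\}$. Every irreducible of $S$ occurs in such a restriction. Two restrictions share a constituent exactly when the representations are twists of each other.

**(F2) Simple types** [BK1, BK2]. A supercuspidal $\pi$ contains a maximal simple type, unique up to $G$-conjugacy. This type occurs exactly in the members of $[\pi]$. Twists of maximal simple types are maximal simple types.

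**(F3) Totally ramified minimal elements** [BK1]. Let $E/F$ be totally ramified of degree $N$, possibly inseparable, and identify $G=\mathrm{Aut}_F(E)$. Put
$$\mathfrak P^i=\{x\in\mathrm{End}_F(E):x\mathfrak p_E^l\subset\mathfrak p_E^{l+i}\text{ for all }l\},\qquad U^i=1+\mathfrak P^i\quad(i\ge1).$$
Then $\det U^i=U_F^{\lceil i/N\rceil}$. Let $\beta\in E$ have valuation $-n<0$ prime to $N$, and set
$$m=\lfloor n/2\rfloor+1,\qquad H^1=U_E^1U^m,\qquad J=\mathfrak o_E^\times U^{\lceil n/2\rceil}.$$
The character $\psi_\beta(1+x)=\psi(\mathrm{tr}\,\beta x)$ of $U^m$ has intertwining set $E^\times J$. It extends to $H^1$, and $E^\times J$ normalizes each extension $\theta$.

The irreducibles of $G$ containing $\theta$ are the pairwise distinct supercuspidals $\mathrm{ind}_{E^\times J}^G\Lambda$, with $\Lambda$ irreducible above $\theta$. They have depth $n/N$ and maximal simple type $\lambda=\Lambda|_J$. The characters of $E^\times J/(J\cap U^1)=E^\times/U_E^1$ permute these $\Lambda$ simply transitively. If $n$ is odd, $\Lambda$ is a character.

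**(F4) Supercuspidals of GL₂** [BH1, §§11–16]. A supercuspidal of half-integral depth is as in (F3), with $n$ odd. One of integral depth, minimal among its twists, is induced from an extension to $F^\times J$ of its type $(J,\lambda)$, where $J\subset K=\mathrm{GL}_2(\mathfrak o)$. There are two cases.

* In depth zero, $J=K$ and $\lambda$ is inflated from a cuspidal representation of $\mathrm{GL}_2(\mathbb F_q)$.
* In positive depth, $J$ has image $\mathbb F_{q^2}^\times$ in $\mathrm{GL}_2(\mathbb F_q)$, with kernel $J^1$. The $\lambda\mu$, for characters $\mu$ of $J/J^1$, are maximal simple types of distinct inertial classes.

A supercuspidal has no nonzero vector fixed by a pro-$p$ Iwahori subgroup. An irreducible representation containing $\psi_c|_{U^n}$, with $c\in\mathfrak P^{-n}$ nilpotent, has depth less than $n/2$.

**(F5) Conductors of pairs.** Let $N=2$, let $\pi$ be as in (F3) with $n$ odd, and let $\pi'$ be supercuspidal with parameter $\varphi'$. Then $\mathrm{sw}(\varphi^\vee\otimes\varphi)=n$, and for $1\le i<n$,
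$$\pi'\text{ contains }\lambda|_{J\cap U^{i+1}}\iff \mathrm{sw}(\varphi^\vee\otimes\varphi')\le n+i.$$
This is a special case of [BHK, Theorem 6.5], combined with preservation of conductors of pairs by the Langlands correspondence. That formula gives $\mathrm{sw}=n+l$ when $l<n$ is the least nonnegative integer for which the simple characters agree, up to conjugacy, on $J\cap U^{l+1}$. If there is no such $l$, it gives $\mathrm{sw}\ge2n$.

**Quadratic characters.** Let $Q$ be the group of characters of $\mathfrak o^\times$ with $\chi^2=1$, and $Q(k)$ the subgroup of level at most $k$. For $p$ odd, $|Q|=2$. For $p=2$,
$$|Q(k)|=q^{\lceil k/2\rceil}\quad(0\le k<2e),\qquad Q=Q(2e)\text{ has order }2q^e\text{ if }e<\infty. \tag{1}$$

### Two lemmas

Let $H\subset G$ be compact open, $\tau$ an irreducible representation of $H$, and $W$ a smooth one. Decomposing under the compact abelian group $H/\bar H$ gives
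$$\mathrm{Hom}_{\bar H}(\tau,W)=\bigoplus_{\chi\in\widehat{\det H}}\mathrm{Hom}_H(\tau\chi,W).\tag{2}$$
Call $\tau$ *twist-typical* if every irreducible of $G$ containing it is a twist of $\pi$.

**Lemma 1.** *Let $K=K_L$, let $(\bar K,\rho)$ be a type for $\sigma$, and let $(J,\lambda)$ be a maximal simple type in $\pi$. Then $\rho$ occurs in a twist-typical constituent of $\pi|_K$. If $\rho$ is standard, there is $g\in G$ with ${}^g\bar J\subset\bar K$ and $\rho\subset\mathrm{ind}_{{}^g\bar J}^{\bar K}{}^g\lambda$.*

*Proof.* Choose an irreducible $\tau\subset\pi|_K$ containing $\rho$. Any irreducible of $G$ containing $\tau$ contains $\sigma$, so is a twist of $\pi$ by (F1).

If $(J',\lambda')$ witnesses that $\rho$ is standard, then $\pi$ contains a twist of $\lambda'$ by (2). That twist is conjugate to $(J,\lambda)$ by (F2), and agrees with $\lambda'$ on $\bar J'$. ∎

**Lemma 2.** *Let $(K,\tau)$ be twist-typical. If $\xi$ is an irreducible representation of a compact open subgroup $H$ and $\mathrm{Hom}_{H\cap K}(\xi,\tau)\ne0$, then $\xi$ occurs in a twist of $\pi$.*

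*Proof.* Each nonzero Bernstein component of $\mathrm{ind}_K^G\tau$ is finitely generated. It therefore has an irreducible quotient, which contains $\tau$ and so is a twist of $\pi$. Hence all irreducible subquotients of $\mathrm{ind}_K^G\tau$ are twists of $\pi$. By Mackey's formula $\xi$ occurs in $\mathrm{ind}_K^G\tau$, hence in one of these subquotients. ∎

## 3. SL₂: integral depth

Use the notation of (F4). The restriction $\pi|_K$ is the sum of the irreducible twist-typical representation $\tau_0=\mathrm{ind}_J^K\lambda$ and of conjugates of representations $\mathrm{ind}_{J\cap K_L}^{K_L}\lambda$ with $K_L\ne K$.

We claim that the latter have no twist-typical constituent. Suppose one does. The group $J\cap K_L$ fixes the first edge of the path in the tree from $[\mathfrak o^2]$ to $[L]$. Its image in $\mathrm{GL}_2(\mathbb F_q)$ therefore lies in a Borel subgroup.

*Depth zero.* The restriction of $\lambda$ to this Borel subgroup is irreducible, induced from its central character times a nontrivial unipotent character. It therefore embeds in a principal series of $\mathrm{GL}_2(\mathbb F_q)$ with the same central character. By Lemma 2, a constituent of that principal series occurs in a twist of $\pi$. This gives a pro-$p$ Iwahori fixed vector, contradicting (F4).

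*Positive depth.* Here $J\cap K_L\subset\mathfrak o^\times J^1$. Let $\mathcal F$ be the set of the $q+1$ inertial classes with types $\lambda\mu$, where $\mu$ is trivial on $\mathfrak o^\times J^1$. By Lemma 2, each has the form $[\pi\chi]$. Central characters force $\chi\in Q$.

If $[\pi\chi]\in\mathcal F$, then $(J,\lambda\chi)$ is conjugate to some $(J,\lambda\mu)$. The conjugating element normalizes $J$, hence its normal Sylow pro-$p$ subgroup $J^1$. Thus twisting by $\chi$ preserves $\mathcal F$. So a subgroup of $Q$ acts transitively on $\mathcal F$, and $q+1$ is a power of $2$ not exceeding $|Q|$. This is impossible both for $p=2$ and for $p$ odd, proving the claim.

Let $(K',\tau_0')$ be a $G$-conjugate of $(K,\tau_0)$ at an adjacent vertex. By Lemma 1, every type on $\bar K$ or $\bar K'$ occurs in $\tau_0$ or $\tau_0'$. Moreover
$$\pi|_S=\mathrm{ind}_{\bar K}^S\tau_0\oplus\mathrm{ind}_{\bar K'}^S\tau_0',$$
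so $\tau_0|_{\bar K}$ is multiplicity-free.

Let $\rho\subset\tau_0|_{\bar K}$ be irreducible. By (2), any irreducible of $K$ containing $\rho$ is a twist of $\tau_0$, hence twist-typical. By the claim, $\rho$ occurs only once in $\pi$. Hence the summand $\mathrm{ind}_{\bar K}^S\rho$ of $\pi|_S$ is irreducible. Also $\rho$ is standard, since the constituents of $\tau_0|_{\bar K}$ are $K$-conjugate and one of them meets $\lambda|_{\bar J}$.

The same holds for $K'$. So each constituent of $\pi|_S$ has exactly one archetype. This proves Theorem A in integral depth.

## 4. SL₂: the types in half-integral depth

Use (F3) with $N=2$ and $n=2m-1$. Thus $J=\mathfrak o_E^\times U^m$ and $\lambda$ is a character. For $j\ge0$ put
$$L_j=\mathfrak o+\mathfrak p_E^{2j},\qquad K_j=K_{L_j},\qquad \tau_j=\mathrm{ind}_{J\cap K_j}^{K_j}\lambda .$$
The lattice $L_j$ has basis $1,\delta_j$, where $\delta_j=\varpi^{m+j}\beta$ has valuation $2j+1$ in $E$.

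Every lattice in $E$ is an $E^\times$-multiple of exactly one $L_j$. So for any $K=K_L$, after conjugating each $K_j$ to $K$, Mackey's formula gives
$$\pi|_K\cong\bigoplus_{j\ge0}\tau_j.\tag{3}$$
For $g\in J$ we have $gL_j=g(1)L_j$. Hence $[J:J\cap K_j]=[\mathfrak o_E^\times:L_j^\times]=q^j$. Since $[K_0:J]=(q^2-1)q^{m-1}$,
$$\dim\tau_j=(q^2-1)q^{m+j-1}.\tag{4}$$

The irreducibility in the next lemma goes back to work of Casselman and Hansen. We include a proof.

**Lemma 3.** *The representation $\tau_j$ is irreducible, and $\tau_j|_{\bar K_j}$ is multiplicity-free.*

*Proof.* Put $l=m+j$ and use the basis $1,\delta_j$. As $\mathrm{End}(L_j)\subset\mathfrak P^{-2j-1}$, the normal subgroup $1+\varpi^l\mathrm{End}(L_j)$ of $K_j$ lies in $U^n$. On it, $\lambda$ is $1+\varpi^lZ\mapsto\psi(\mathrm{tr}\,\delta_jZ)$, and $\delta_j$ is nonzero nilpotent modulo $\mathfrak p$. So this subgroup acts on $\tau_j$ through the characters indexed by the $q^2-1$ nonzero nilpotent matrices over $\mathbb F_q$. These form one orbit, and each has multiplicity $q^{l-1}$ by (4).

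Exactly $q$ of these matrices have lower left entry $1$. Put $u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}$. The subspace $W$ on which $u(x)$ acts by $\psi(\varpi^{-l}x)$ for all $x\in\mathfrak p^l$ therefore has dimension $q^l$. This character has $q^l$ extensions to $u(\mathfrak o)$, and they are permuted transitively by $\mathrm{diag}(U_F^1,1)$. So each occurs exactly once in $\tau_j$.

Every nonzero subrepresentation meets $W$, and hence contains $W$. Thus $\tau_j$ is irreducible. Since a character of $u(\mathfrak o)\subset\bar K_j$ has multiplicity one, Clifford theory gives the second assertion. ∎

**Lemma 4.** *If $j\ge m$, then $\tau_j$ is not twist-typical.*

*Proof.* Define a nilpotent $c\in\mathfrak P^{-n}$ by $c(1)=\beta$ and $c(\beta)=0$. Then $\beta-c=c_1+c_2$, where both $c_i$ kill $1$ and
$$c_1(\beta)=(\mathrm{tr}\,\beta)\beta,\qquad c_2(\beta)=-\det\beta.$$
We have $c_1\in\mathfrak P^{1-n}$. Also $v_F(c_2(\delta_j))=j+1-m\geq1$, so $c_2\in\varpi\,\mathrm{End}(L_j)$. Hence $\psi_c=\psi_\beta$ on $U^n\cap K_j$.

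If $\tau_j$ were twist-typical, Lemma 2 and (F4) would give a twist of $\pi$ of depth less than $n/2$. This contradicts minimality. ∎

Put $\mathcal C_0=\{[\pi]\}$. For $1\le j\le m-1$, let $\mathcal C_j$ be the set of classes of irreducibles of $G$ containing the restriction of $\lambda$ to
$$D_j=\mathfrak o^\times(J\cap U^{2j})\subset J\cap K_j.$$
The sets $\mathcal C_j$ increase with $j$. Let $G^0=\det^{-1}(\mathfrak o^\times)$.

**Lemma 5.** *For $0\le j\le m-1$, the set $\mathcal C_j$ consists of $q^j$ supercuspidal classes. They are exactly the classes containing $\tau_j$, and*
$$\mathrm{ind}_{K_j}^{G^0}\tau_j\cong\bigoplus_{[\pi']\in\mathcal C_j}\pi'|_{G^0}.\tag{5}$$

*Proof.* Since $G=E^\times G^0$, we have $\pi|_{G^0}=\mathrm{ind}_J^{G^0}\lambda$. This is irreducible by (F3), and has formal degree $1/\mathrm{vol}(J)$. That settles $j=0$.

Let $j\ge1$. We first show that $|\mathcal C_j|\le q^j$ and that its members are as in (F3), with the same $n$.

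If $2j\le m$, then $J/D_j$ is abelian of order $q^j$. So $\mathcal C_j$ consists of the classes with types $\lambda\mu$, for characters $\mu$ of $J/D_j$.

If $2j>m$, then $D_j=\mathfrak o^\times U^{2j}$. As $U^m/U^{2m}$ is abelian, a member of $\mathcal C_j$ contains $\psi_{\beta'}|_{U^m}$ for some $\beta'\in\beta+\mathfrak P^{1-2j}$. Since $1-2j>-n$, the element $\beta'$ is again as in (F3), with the same filtration $U^i$. So the member contains a type $(J',\lambda')$ extending $\psi_{\beta'}$ and $\lambda|_{D_j}$.

Extending first to $\mathfrak o^\times U^m$ and then to $J'$, we count $[J:D_j]=q^j\,q^{2j-m}$ such pairs $(J',\lambda')$. The group $U^{2m-2j}$ fixes $\lambda|_{D_j}$, so it permutes these pairs. By (F3) the stabilizers are the groups $U^{2m-2j}\cap J'$, of index $q^{2j-m}$. There are thus $q^j$ orbits, and $|\mathcal C_j|\le q^j$.

Any irreducible $\pi'$ containing $\tau_j$ contains $\lambda|_{D_j}$, so its class lies in $\mathcal C_j$. Applying (3), (4) and Lemma 3 to $\pi'$ shows that it contains $\tau_j$ exactly once. Supercuspidals of $G^0$ are projective and injective. Hence $\mathrm{ind}_{K_j}^{G^0}\tau_j$ is the direct sum of the irreducible representations $\pi'|_{G^0}$, one for each class containing $\tau_j$.

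By the Plancherel formula, applied to the idempotent of $\tau_j$, their formal degrees sum to
$$\dim\tau_j/\mathrm{vol}(K_j)=q^j/\mathrm{vol}(J).$$
Each formal degree is $1/\mathrm{vol}(J)$. So there are $q^j$ such classes, and they exhaust $\mathcal C_j$. ∎

For $0\le j\le m-1$ define
$$Y_j=\{\chi\in\widehat{\mathfrak o^\times}:\tau_j\chi\cong\tau_j\}=\{\chi\in\widehat{\mathfrak o^\times}:[\pi\chi]\in\mathcal C_j\}.$$
The equality follows from (3), (4) and Lemma 5. By central characters, $Y_j$ is a subgroup of $Q$.

Put $X=Y_0$. Since $\pi|_{G^0}$ is irreducible, $\pi$ has no nontrivial unramified self-twist. Restriction therefore identifies $X(\pi)$ with $X$.

Exactly $[Y_j:X]$ members of $\mathcal C_j$ are classes of twists of $\pi$. So $\tau_j$ is twist-typical if and only if $[Y_j:X]=q^j$. **Define $R$ to be the largest $j\le m-1$ with this property.** By Lemma 4, and because the $\mathcal C_j$ increase, $\tau_j$ is twist-typical exactly for $0\le j\le R$.

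**Proposition 6.** *The types for $\sigma$ on $\bar K$ all occur in $\tau_0,\dots,\tau_R$. Exactly $q^j$ of them occur in $\tau_j$, none occurs in two different $\tau_j$, and each induces to $\sigma$.*

*Proof.* The first assertion is Lemma 1. Let $j\le R$. Restricting (5) to $S$ and using $G^0=SK$ gives
$$\mathrm{ind}_{\bar K}^S\tau_j\cong(\pi|_S)^{\oplus q^j},$$
which has length $q^j|X|$. By (2) and Lemma 3, $\tau_j|_{\bar K}$ has $|Y_j|=q^j|X|$ distinct constituents. So each constituent induces irreducibly, and exactly $q^j$ of them induce to $\sigma$. By (2) and (4), different $\tau_j$ share no constituent on $\bar K$. ∎

## 5. Computation of R

If $p$ is odd, then $|Q|=2<q$, so $R=0$. Also $\varphi$ is induced from a tame quadratic extension, so $s=0$ and $r=0$, as required.

Assume now that $p=2$. Extend elements of $Q$ to quadratic characters of $F^\times$. By (F5), $\mathrm{sw}A=n$, and for $1\le j\le m-1$,
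$$Y_j=\{\chi\in Q:d(\chi)\le2j-1\},\qquad d(\chi)=\mathrm{sw}\,\chi+\mathrm{sw}(A\otimes\chi)-n.\tag{6}$$
Throughout, $k$ denotes the level of $\chi$. Twisting by $\chi$ replaces a slope $u\neq k$ by $\max(u,k)$, and does not increase a slope equal to $k$. The nontrivial self-twists of $\pi$ are the one-dimensional constituents of $A$, so they have level at least $s$.

In both cases below we check that $s\le2e$. Granting this, let $1\le j\le r$. Then $2j-1<s\le n/3$, so $j\le m-1$. For $k<s$ we have $d(\chi)=k$. Thus $Y_j$ contains $Q(2j-1)$, which has order $q^j$ and meets $X$ trivially. Since $[Y_j:X]\le q^j$, we obtain
$$R\ge r,\qquad Y_j=X\times Q(2j-1)\quad(1\le j\le r).\tag{7}$$

### Case I: all slopes of A equal s = n/3

The last nontrivial ramification subgroup of $\Gamma$ is an elementary abelian $2$-group, central in wild inertia, with no nonzero fixed vector. It is therefore a Klein four-group. Such a group is its own centralizer in $\mathrm{SO}_3$, so it is the whole wild inertia subgroup.

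Over its fixed field, which is tame of some ramification index $e'$, the representation $A$ is a sum of quadratic characters of level $e's$. By (1), $e's\le2e'e$. As $n$ is odd, $s<2e$.

We have $d(\chi)\le k$ for $k\le s$, and $d(\chi)=4k-n$ for $k>s$.

*Suppose $3\mid n$.* Then $s=2r+1$ and $r+1\le m-1$. If $k>s$, then $d(\chi)\ge s+4$. So $Y_{r+1}=Q(s)$, of order $q^{r+1}$, and also $Y_{r+2}=Q(s)$ when it is defined. Hence $R\le r+1$, with equality exactly when $X=1$, that is, when $A$ is irreducible. This is (a).

*Suppose $3\nmid n$.* Then $s$ is not an integer, so $A$ is irreducible and $X=1$. Also $r\le e$. For $k>s$ we have $d(\chi)>k$, so $Y_{r+1}\subset Q(2r)$ when it is defined.

By (1), the equality $|Y_{r+1}|=q^{r+1}$ then requires $q=2$, $r=e$ and $Y_{r+1}=Q$. Applied to characters of level $2e$, the last condition says $8e-n\le2e+1$. As $n<6e$, this means $n=6e-1$.

Conversely, if $q=2$ and $n=6e-1$, then $r=e$, $r+1\le m-1$, and $Y_{r+1}=Q$ has order $q^{r+1}$. So $R=r+1$. This is (b).

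### Case II: A has largest slope s′ > s

This is the case $3s<n$. A nontrivial subgroup of $\mathrm{SO}_3(\mathbb R)$ fixes at most a line. So $A=\omega\oplus B$, where $\omega$ is quadratic of level $s$, and $B$ is orthogonal of dimension two, with determinant $\omega$ and both slopes equal to $s'$.

The self-twist $\omega$ is ramified. By (1), either $s$ is odd and less than $2e$, or $s=2e$. Since $|X|\ge2$, (1) also gives $R\le e$.

Let $M/F$ be the ramified quadratic extension defined by $\omega$. Then $B=\mathrm{Ind}_{M/F}\,\nu_0$ for a character $\nu_0$ of $M^\times/F^\times$. Writing $\chi_M=\chi\circ\mathrm{Nm}_{M/F}$, the conductor formula for induction gives
$$\mathrm{sw}(B\otimes\chi)=s+\mathrm{sw}(\nu_0\chi_M).\tag{8}$$
In particular $\nu_0$ is ramified. The groups $\Gamma$ and $\Gamma_0$ are dihedral, with rotation subgroups $\nu_0(M^\times)$ and $\nu_0(\mathfrak o_M^\times)$. An unramified character of $M^\times/F^\times$ has order at most two. Hence
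$$\text{(c) holds}\iff \nu_0^2\text{ is unramified and nontrivial}.\tag{9}$$

*Suppose $s=2e$.* Then $r=e$, so $R=r$. Condition (c) fails. Otherwise $A$ would split into quadratic characters over the unramified quadratic extension, forcing $s'\le2e$.

*Suppose $s=2r+1$.* Then $r+1\le\min(e,m-1)$. For $k\le s$ we have $d(\chi)\le k$. For $k>s$,
$$d(\chi)=2k-s+\bigl(\mathrm{sw}(B\otimes\chi)-2s'\bigr).\tag{10}$$

Let $j\in\{r+1,r+2\}$ with $j\le\min(e,m-1)$. Then $Q(s)\subset Y_j$. Take $\chi\in Y_j\setminus Q(s)$. We have $2k-s>2j-1$. This is clear for $j=r+1$. For $j=r+2\le e$, it holds because no quadratic character has the even level $s+1<2e$.

By (10), $\mathrm{sw}(B\otimes\chi)<2s'$. So $k=s'$, and the ramification group $W_F^{s'}$ fixes a nonzero vector of $B\otimes\chi$. Since the determinant is trivial on $W_F^{s'}$, this group acts on $B$ by the scalar $\chi$. The product of two such characters $\chi$ therefore has level less than $s'$. It lies in $Y_j$, hence in $Q(s)$.

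Thus $[Y_j:Q(s)]\le2$, and $[Y_j:X]\le 2q^{r+1}/|X|$. It follows that $R\le r+1$, with equality exactly when $|X|=2$ and $Y_{r+1}\ne Q(s)$.

The condition $|X|=2$ says that $B$ is irreducible, that is, $\nu_0^2\ne1$. By (8) and (10), the condition $Y_{r+1}\ne Q(s)$ says that
$$\mathrm{sw}(\nu_0\chi_M)\le s\quad\text{for some quadratic }\chi.\tag{11}$$
By (9), it remains to show, assuming $\nu_0^2\neq1$, that (11) holds exactly when $\nu_0^2$ is unramified.

Let $x\mapsto x^*$ be the conjugation of $M/F$. For any character $\nu$ of $M^\times/F^\times U_M^{s+1}$ we have $\nu(x)^2=\nu(x/x^*)$. If $x$ is a unit, then $x/x^*\in U_M^{s+1}$. So $\nu^2$ is unramified. Taking $\nu=\nu_0\chi_M$ proves one direction.

Conversely, let $\nu_0^2$ be the unramified quadratic character. For a uniformizer $x$ of $M$ we have $x/x^*\in U_M^s\setminus U_M^{s+1}$. As $s$ is odd, $x/x^*\notin F^\times U_M^{s+1}$. So some $\nu$ as above has $\nu^2\ne1$, and then $\nu^2=\nu_0^2$. The character $\nu/\nu_0$ is quadratic and trivial on $F^\times$, hence Galois invariant, hence equal to some $\chi_M$. Finally $\chi^2=\chi_M|_{F^\times}=1$. This gives (11).

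Parts 1–3 of Theorem A are now proved.

## 6. The standard types, and examples

The group $E^\times$ normalizes $(J,\lambda)$, and every lattice is an $E^\times$-multiple of some $L_i$. So by Lemma 1, a standard type is $G$-conjugate to a constituent of
$$\mathrm{ind}_{\bar J}^{\bar K_i}\lambda\subset\tau_i|_{\bar K_i}$$
for some $i$ with $\bar J\subset K_i$. By (2) and (4), the type determines $i$. The constituents of $\tau_j|_{\bar K_j}$ are all $K_j$-conjugate. Hence they are all standard if $\bar J\subset K_j$, and none is standard otherwise.

The inclusion holds for $j=0$. Let $1\le j\le R$, so that $p=2$, and put $h=\lceil m/2\rceil$. We claim that
$$\bar J\subset K_j\iff 2j\le m\ \text{ and }\ Y_j\subset X\cdot Q(h-1).\tag{12}$$

If $2j>m$, consider the map fixing $\beta$ and sending $1$ to $1+\varpi^{-1}\delta_j$. It lies in $U^{2j-1}\cap S\subset\bar J$ and does not preserve $L_j$.

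If $2j\le m$, then $J\cap K_j=D_j$, since both have index $q^j$ in $J$. So $\bar J\subset K_j$ exactly when each character $\mu$ of $J/D_j$ has the form $\chi\circ\det$. Such a $\chi$ is trivial on $\det U^m=U_F^h$ and on squares of units, so it lies in $Q(h-1)$. For $\chi\in Q(h-1)$, the character $\lambda\chi$ extends $\psi_\beta$. By (F3), it then belongs to the same inertial class as $\lambda\mu$ exactly when $\mu=\chi\circ\det$. This proves (12).

For $j\le r$, (7) shows that the condition in (12) holds if $2j\le h$. If $2j>h$, a quadratic character of level $2j-1$ is not in $X\cdot Q(h-1)$, because nontrivial elements of $X$ have level at least $s>2j-1$.

For $j=r+1=R$, §5 shows that $Y_j$ contains a character of level $s$, $2e$ or $s'$, in cases (a), (b) or (c) respectively. This level is at least $n/3>h-1$, and it exceeds the level of every element of $X$. So the condition fails.

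Thus $R_0=\min(r,\lfloor h/2\rfloor)$. Since $\lfloor h/2\rfloor=\lfloor(n+3)/8\rfloor$, Theorem A is proved. ∎

**Examples over every field with p = 2.** Let $s<2e$ be odd and positive, and let $F'/F$ be unramified cubic with Galois group $C_3$. The $\mathbb F_2[C_3]$-module
$$U_{F'}^1/(U_{F'}^1)^2U_{F'}^{s+1}$$
is semisimple. By (1), it contains $U_{F'}^s/U_{F'}^{s+1}\cong\mathbb F_{q^3}$, on which $C_3$ acts nontrivially. So it has an irreducible two-dimensional quotient onto which $U^s_{F'}$ surjects.

Extend the quotient map to $F'^\times$, trivially on $\varpi$ and on the roots of unity of odd order. Class field theory gives an $A_4$-extension of $F$ whose irreducible three-dimensional representation has slope $s$. Projective representations of $W_F$ lift, so $A_4\subset\mathrm{PGL}_2(\mathbb C)$ gives a supercuspidal $\pi$ with this $A$.

This $\pi$ has no nontrivial self-twist. Its minimal twists therefore have half-integral depth, since representations induced from $F^\times K$ have an unramified quadratic self-twist. We are in case (a), with
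$$n=3s,\qquad R=(s+1)/2>R_0.$$
For $s=1$, each maximal compact subgroup carries one standard type and $q$ nonstandard types. This proves Theorem B(1) for $N=2$. In characteristic $2$, $s$ can be arbitrarily large.

## 7. Proof of Theorem B

Say that a totally ramified extension $M'/M$ has property $(*)$ if its norm maps $U_{M'}^2$ into $U_M^2$ and induces a bijection $U_{M'}^1/U_{M'}^2\to U_M^1/U_M^2$.

If $M'=M(z)$, where $z^P=\varpi_M$ and $P$ is a power of $p$, then $(*)$ holds. Indeed, for $y\in\mathfrak o_M$ and $g=\gcd(i,P)$,
$$\mathrm{Nm}(1+yz^i)=(1\pm y^{P/g}\varpi_M^{i/g})^g.$$
This lies in $U_M^2$ for $i\ge2$, and equals $1\pm y^P\varpi_M$ for $i=1$.

### Part 1

By §6 we may assume $N\ge3$. Apply (F3) with
$$E=F(\gamma),\qquad\gamma^N=\varpi^{-1},\qquad\beta=\varpi^{-1}\gamma,\qquad n=N+1.$$
Then $3\le m\le N$. Put $H^2=U_E^2U^m$, so that $H^1/H^2\cong\mathbb F_q$.

Since $N$ is a power of $p$, the norm $E^\times/U_E^1\to F^\times/U_F^1$ is bijective. By (F3), the characters of $F^\times$ of level zero (the tame characters) therefore act simply transitively on the irreducibles containing a given $\theta$. Also by (F3), distinct extensions $\theta$ of $\psi_\beta$ never occur in the same irreducible representation.

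The basis $1,\gamma,\dots,\gamma^{N-1}$ of $\beta\mathfrak p_E^2=\mathfrak p_E^{1-N}$ has traces $N,0,\dots,0$. So $\psi_\beta$ is trivial on $U_E^m$. Each character $\nu$ of $U_E^1/U_E^3$ therefore defines an extension $\theta_\nu$ of $\psi_\beta$ to $H^1$ that equals $\nu$ on $U_E^1$.

**Step 1: comparing twists with conjugates.** For $a\in\mathfrak o$, define $g_a\in U^1$ by
$$g_a(\gamma^i)=(\gamma+a)^i\qquad(0\le i<N).$$
Then $g_a^{-1}=g_{-a}$. The operator $g_a\gamma-(\gamma+a)g_a$ kills $\gamma^i$ for $0\le i<N-1$. It sends $\gamma^{N-1}$ to $\gamma^N-(\gamma+a)^N$, which lies in $\mathfrak o_E$ because $p$ divides the middle binomial coefficients. Hence
$$g_a\gamma g_a^{-1}\in\gamma+a+\mathfrak P^{N-1}=(\gamma+a)U^N.\tag{13}$$
For $u=1+y\gamma^{-i}$, with $y\in\mathfrak o$ and $i\ge1$, it follows that
$$g_aug_a^{-1}\in u_aU^{N+i},\qquad u_a=1+y(\gamma+a)^{-i}.\tag{14}$$
In particular $g_a$ normalizes $H^1$.

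Choose a character $\chi_a$ of $F^\times$ with $\chi_a(1+x)=\psi(a\varpi^{-1}x)$ for $x\in\mathfrak p$. Define a character of $H^1$ by
$$\mu_{a,\nu}(u)=\theta_\nu(g_aug_a^{-1})\,\theta_\nu(u)^{-1}\,\chi_a(\det u).$$

We claim it is trivial on $H^2$. For $x\in\mathfrak P^m$ we have $\det(1+x)\equiv1+\mathrm{tr}\,x\pmod{\mathfrak p^2}$, because $2m>N$. By (13), $g_a^{-1}\beta g_a\in\beta-a\varpi^{-1}+\mathfrak P^{-1}$. Together these give triviality on $U^m$.

For $u=1+y\gamma^{-i}$ with $i\ge2$, we have $u_a/u\in U_E^3$, the character $\theta_\nu$ is trivial on $U^{N+2}$, and $\det u\in U_F^2$ by $(*)$. So (14) gives $\mu_{a,\nu}(u)=1$. These elements and $U^m$ generate $H^2$, proving the claim.

**Step 2: choosing ν.** For $u=1+y\gamma^{-1}$, (14) gives
$$\mu_{a,\nu}(u)=\nu(1-ay\gamma^{-2})\,C(a,y),$$
where $C(a,y)$ does not depend on $\nu$. So for a fixed unit $a$, the equation $\mu_{a,\nu}=1$ determines $\nu|_{U_E^2}$.

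Let $a$ run over representatives of $\mathbb F_q$. The nonzero classes exclude at most $q-1$ of the $q$ possible restrictions $\nu|_{U_E^2}$. We can therefore fix $\nu$ such that $\mu_a:=\mu_{a,\nu}$ is nontrivial for every representative $a\notin\mathfrak p$. Put $\theta=\theta_\nu$, and let $\pi=\mathrm{ind}_{E^\times J}^G\Lambda$ contain $\theta$.

The twist $\pi\chi_a$ contains $\theta\mu_a$. For $a\notin\mathfrak p$, it is therefore not a tame twist of $\pi$. If $\mu_a=\mu_b$, then $\pi\chi_a$ and $\pi\chi_b$ are tame twists of each other, so $a\equiv b\pmod{\mathfrak p}$. Thus the $\mu_a$ exhaust the characters of $H^1/H^2$.

Any irreducible containing $\theta|_{H^2}$ contains some $\theta\mu_a$, and so is a twist of $\pi$. That is, **$\theta|_{H^2}$ is twist-typical.**

Moreover $X(\pi)=1$. We have excluded nontrivial self-twists of level zero or one, and a twist of higher level raises the depth. So $\sigma=\pi|_S$ is irreducible. By (2) and (F1), $(\bar H^2,\theta)$ is a type for $\sigma$.

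**Step 3: a nonstandard type.** Since $m\le N$, we have $\det U^m=U_F^1$. Thus $G=SE^\times J$ and $\sigma=\mathrm{ind}_{\bar J}^S\lambda$. Put $L=\mathfrak o+\mathfrak p_E^2$ and $K=K_L$. Then
$$\sigma|_{\bar K}=\bigoplus_{g\in\bar K\backslash S/\bar J}\Sigma_g,\qquad \Sigma_g=\mathrm{ind}_{\bar K\cap{}^g\bar J}^{\bar K}{}^g\lambda.\tag{15}$$
As $H^2\subset U^2\subset K$, every irreducible $\rho\subset\Sigma_1$ contains $\theta|_{\bar H^2}$. So $\rho$ is a type for $\sigma$.

However, $\bar J\not\subset K$. To see this, choose $z\in U^m$ such that $(1+\gamma^{-1})z$ has determinant $1$. This element of $\bar J$ sends $1$ into $1+\gamma^{-1}+\mathfrak p_E^2$, which is disjoint from $L$.

Suppose $\rho$ were standard. By Lemma 1 and $G=SE^\times J$, we would have $\rho\subset\Sigma_g$ for some $g\in S$ with ${}^g\bar J\subset\bar K$. Then $\mathrm{ind}_{\bar K}^S\Sigma_g\cong\sigma$, so $\rho=\Sigma_g$ occurs exactly once in $\sigma$. But $g\notin\bar K\bar J$, because $\bar J\not\subset K$. So $\rho$ occurs in two different summands of (15), a contradiction.

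Thus $\rho$ is nonstandard. Inducing $\lambda|_{\bar J}$ to $\bar K_{\mathfrak o_E}$ gives a standard type. Since $\sigma$ is $G$-stable, conjugation by $G$ gives types of both kinds on every maximal compact subgroup. ∎

### Part 2

By Part 1 we may assume $N=bqP$, where $b\ge2$ is prime to $p$ and $P\geq1$ is a power of $p$. Let $T/F$ be totally ramified of degree $b$. For $M=F,T$, choose a homomorphism $\ell_M:M^\times\to\mathbb F_q$ that is trivial on $U_M^2$ and bijective on $U_M^1/U_M^2$.

The homomorphism
$$f=\ell_F\circ\mathrm{Nm}_{T/F}-\ell_T$$
maps $U_F^1\subset U_T^2$ onto $\mathbb F_q$. Its kernel is therefore the norm group of a totally ramified abelian extension $E_1/T$ of degree $q$, all of whose ramification breaks are at least $2$. By [S, Chapter V, §6], $E_1/T$ has property $(*)$.

Adjoin a $P$-th root of a uniformizer of $E_1$ to obtain $E$. Then $E/T$ has property $(*)$, and $\ell_F\circ\mathrm{Nm}_{E/F}=\ell_T\circ\mathrm{Nm}_{E/T}$. Consequently
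$$u\in U_E^1,\quad\mathrm{Nm}_{E/F}(u)\in U_F^2\quad\Longrightarrow\quad u\in U_E^2.\tag{16}$$Apply (F3) to $E$, with $n$ odd, prime to $N$, and so large that $\det U^m\subset U_F^2\cap F^{\times N}$. This is possible in characteristic zero. Let $\pi=\mathrm{ind}_{E^\times J}^G\Lambda$.

A self-twist $\chi$ of $\pi$ satisfies $\chi^N=1$, so $\Lambda\chi$ extends $\psi_\beta$. By (F3), $\Lambda\chi=\Lambda$. Hence $|X(\pi)|=[F^\times:\det(E^\times J)]$. This is also the number of Mackey summands of $\pi|_S$. By (F1), the summand $\sigma=\mathrm{ind}_{\bar J}^S\lambda$ is therefore irreducible.

Each lattice class $[L]$ fixed by $\bar J$ gives a type $\mathrm{ind}_{\bar J}^{\bar K_L}\lambda$, which occurs exactly once in $\sigma$. Distinct fixed classes give distinct archetypes. Indeed, suppose $g\in S$ carries the type for $[L']$ to the type for $[L]$. In the decomposition (15) for $K=K_L$ we then have $\Sigma_g\cong\Sigma_1$. Multiplicity one forces $g\in\bar K_L\bar J$, so $[L']=g^{-1}[L]=[L]$.

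By (16), $\bar J\subset\mathfrak o^\times U^2$. So $\bar J$ fixes the $N$ classes $[\mathfrak p_E^i]$ and also the further class $[\mathfrak o+\mathfrak p_E^2]$. Hence $\sigma$ has more than $N$ archetypes. ∎
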